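\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{pb}[theo]{Problem}

\newcommand\Ext{\operatorname{Ext}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\End{\operatorname{End}}
\newcommand\id{\operatorname{id}}
\newcommand\Proj{\text{-}\mathrm{Proj}}
\newcommand\Ab{\mathbf{Ab}}
\newcommand\Ord{\mathrm{Ord}}
\newcommand\Z{\mathbb{Z}}
\newcommand\ca{\mathcal{A}}
\newcommand\cc{\mathcal{C}}
\newcommand\cf{\mathcal{F}}
\newcommand\ck{\mathcal{K}}
\newcommand\cl{\mathcal{L}}
\newcommand\crr{\mathcal{R}}
\newcommand\ct{\mathcal{T}}
\newcommand\cu{\mathcal{U}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}


\begin{document}
\title[Projectivity classes and large cardinals]
{Projectivity classes, weak factorization systems and large cardinals}
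\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all small projectivity classes in accessible categories are
accessible if and only if there is a proper class of almost strongly compact
cardinals. Cox and Rosick\'y had derived this conclusion from Vop\v enka's
principle. The same cardinals make every fibrantly generated saturated pair in a
locally presentable category a weak factorization system. The corresponding
statement for arbitrary saturated pairs is equivalent to weak Vop\v enka's
principle.
\end{abstract}
\maketitle

\section{Introduction}
A set of morphisms in a locally presentable category determines a class of
injective objects and a class of projective objects. The first class is always
accessible, while the behaviour of the second depends on set theory. Cox and
Rosick\'y \cite{CR} deduced from Vop\v enka's principle that small projectivity
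classes in accessible categories are accessible and accessibly embedded, and they
showed that this conclusion implies the existence of $0^\#$. The main result of
the present paper, Theorem \ref{main}, closes the gap: the conclusion is
\emph{equivalent} to the existence of a proper class of almost strongly compact
cardinals. These cardinals are needed even if one only asks that the abelian
groups $X$ with $\Hom(X,A)=0$ form an accessible category for each group $A$.

The closest earlier results concern modules. Strongly compact cardinals were used
by \v Saroch and Trlifaj \cite{ST} to prove the accessibility of projective
modules, and by Cort\'es-Izurdiaga and \v Saroch \cite{CS} to obtain
$\lambda$-pure injectivity of modules and closure properties of classes defined
by the vanishing of $\Ext^1$. In the other direction, the case $A=\Z$ gives one
$\omega_1$-strongly compact cardinal, by Bagaria and Magidor \cite{BM} (see also
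\cite{D,CPT}). Cox \cite{C2} proved that Vop\v enka's principle holds if and only
if all torsion classes of abelian groups are singly generated, but this involves
torsion classes cogenerated by proper classes. Our large cardinal axiom is the
one which characterizes the accessibility of powerful images \cite{BR,BU}.

We then turn to \cite[Problem 2.1]{CR}, which asks whether fibrantly generated
saturated pairs admit factorizations. A model of Eklof and Shelah \cite{ES} shows
that they consistently need not. We prove that they do under the same axiom
(\ref{wfs}), and that a positive answer requires a proper class of measurable
cardinals (\ref{meas}). A second argument, based on elementary embeddings, works
for classes of morphisms as well as for sets. It shows that weak Vop\v enka's
principle holds precisely when \emph{every} saturated pair in a locally
presentable category is a weak factorization system (\ref{wvp}). Under this
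principle, all cotorsion theories over all rings are therefore complete. For
hereditary rings, Cox \cite{C1} obtained completeness from Vop\v enka's principle
together with diamond principles, and he asked about general rings.

Our references are \cite{AR} for accessible categories and \cite{J} for set
theory. Statements about arbitrary classes are understood in G\"odel--Bernays set
theory with choice.

\section{Compactness}
We keep the terminology of \cite{CR}. For morphisms $f$ and $g$ of a category
$\ck$, the symbol $f\square g$ means that each commutative square $gu=vf$ has a
\textit{diagonal}, that is, a morphism $t$ with $tf=u$ and $gt=v$. Given a class
$\cy$ of morphisms, ${}^\square\cy$ consists of those $f$ with $f\square g$ for
all $g\in\cy$, and $\cy^\square$ is defined dually. The \textit{saturated pairs}
are the pairs
$$
(\cl,\crr)=({}^\square\cy,({}^\square\cy)^\square).
$$
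Such a pair is \textit{fibrantly generated} if $\cy$ can be taken to be a set. It
is a \textit{weak factorization system} if each morphism has the form $pi$ with
$i\in\cl$ and $p\in\crr$.

An object $X$ is \textit{projective} to $g:B\to C$ if each morphism $X\to C$
factorizes through $g$. The objects projective to all members of $\cy$ form the
\textit{projectivity class} $\cy\Proj$, regarded as a full subcategory. It is
\textit{small} if $\cy$ is a set.

Let $\kappa$ be a regular cardinal. A morphism $m:X\to Y$ is
$\kappa$-\textit{pure} if, whenever $mc=dm'$ for a morphism $m'$ between
$\kappa$-presentable objects, $c$ factorizes through $m'$. An object $B$ is
$\kappa$-\textit{pure injective} if morphisms into $B$ extend along all
$\kappa$-pure morphisms. A full subcategory is \textit{accessibly embedded} if it
is closed under $\kappa$-directed colimits for some $\kappa$. By
\cite[Corollary 2.36]{AR}, an accessibly embedded subcategory of an accessible
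category is accessible if and only if it is closed under $\kappa$-pure subobjects
for some $\kappa$.

All filters are proper. An infinite cardinal $\kappa$ is
$\delta$-\textit{strongly compact} if each $\kappa$-complete filter, on any set,
extends to a $\delta$-complete ultrafilter. An uncountable $\kappa$ is
\textit{almost strongly compact} if this holds for all $\delta<\kappa$.

\begin{rem}\label{card}
The following facts are standard.

(1) Any cardinal above a $\delta$-strongly compact one is $\delta$-strongly
compact. Consequently, there is a proper class of almost strongly compact
cardinals if and only if a $\delta$-strongly compact cardinal exists for each
$\delta$. For the nontrivial direction, start from any infinite $\delta_0$, let
$\delta_{n+1}>\delta_n$ be $\delta_n$-strongly compact, and take
$\sup_n\delta_n$.

(2) If $\delta$ is uncountable and there is a nonprincipal $\delta$-complete
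ultrafilter, then there is a measurable cardinal $\geq\delta$. The filter of
cobounded subsets of a regular $\delta$-strongly compact cardinal extends to such
an ultrafilter. So the axiom in (1) yields arbitrarily large measurable
cardinals.

(3) Vop\v enka's principle implies both the existence of a proper class of
strongly compact cardinals and the consistency of that statement. It is thus
strictly stronger than the axiom in (1).
\end{rem}

The next lemma adapts the usual limit along an ultrafilter to accessible
categories. The morphisms $t_i$ in it are not assumed to be compatible.

\begin{lemma}\label{limit}
Let $B$ be an object of a $\lambda$-accessible category $\ck$, and let $\delta$
be an infinite cardinal with $|\ck(P,B)|<\delta$ for all $\lambda$-presentable
$P$. Let $\kappa\geq\lambda$ be regular and $\delta$-strongly compact. Consider a
$\kappa$-directed diagram $(x_{ij}:X_i\to X_j)_{i\leq j\in I}$ with colimit
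$(c_i:X_i\to X)_{i\in I}$, and morphisms $t_i:X_i\to B$ for $i\in I$. Then there
is $t:X\to B$ such that, for each $a:P\to X_i$ with $P$ $\lambda$-presentable,
$$
tc_ia=t_jx_{ij}a\quad\text{for some } j\geq i.
$$
\end{lemma}
\begin{proof}
The sets $\{j\mid j\geq i\}$ generate a $\kappa$-complete filter on $I$. Extend
it to a $\delta$-complete ultrafilter $\cu$. Given $b:P\to X$ with $P$
$\lambda$-presentable, choose a factorization $b=c_ia$. The function
$j\mapsto t_jx_{ij}a$, defined for $j\geq i$, has fewer than $\delta$ values. So
it has a constant value $\tau(b)$ on a member of $\cu$. Any two factorizations of
$b$ become equal at a later stage of the diagram, and hence $\tau(b)$ does not
depend on the choice. It follows that $\tau(bh)=\tau(b)h$ for every $h:P'\to P$
with $P'$ $\lambda$-presentable. The $\lambda$-presentable objects are dense in
$\ck$, so there is $t:X\to B$ with $tb=\tau(b)$ for all $b$.
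\end{proof}

\begin{rem}\label{presh}
Let $\ck$ be a category of presheaves, $\lambda=\aleph_0$, and let $X$ be a
$\kappa$-directed union of subpresheaves $X_i$. For representable $P$, the lemma
says that each element $x$ of $X$ lies in some $X_j$ with $t(x)=t_j(x)$.
\end{rem}

We also need a way to recover an ultrafilter from a limit operation. The
following is a variation on the \L o\'s--Eda theorem (see
\cite[Chapter III]{EM}). That theorem gives countably complete ultrafilters;
condition (a) provides the higher completeness.

\begin{lemma}\label{ultra}
Let $N$ be a free abelian group of infinite rank $\mu$ and $\cf$ a filter on a
set $I$. Suppose that $\varphi:N^I\to N$ is a nonzero homomorphism such that
\begin{enumerate}
\item[(a)] $\varphi(h\circ x)=h(\varphi(x))$ for all $h\in\End(N)$ and
$x\in N^I$, and
\item[(b)] $\varphi(x)=0$ whenever $x$ vanishes on a member of $\cf$.
\end{enumerate}
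Then $\cf$ extends to a $\mu^+$-complete ultrafilter.
\end{lemma}
\begin{proof}
Let $(e_\alpha)_{\alpha<\mu}$ be a basis of $N$ with coordinate maps
$\pi_\alpha:N\to\Z$, and let $\sigma:N\to\Z$ be the sum of the coordinates.
Define $m:\Z^I\to\Z$ by $m(z)=\pi_0\varphi((z(i)e_0)_{i\in I})$. For any
homomorphism $\rho:N\to\Z$, condition (a) with $h(n)=\rho(n)e_0$ gives
\begin{equation}\label{eq1}
m(\rho\circ x)=\rho(\varphi(x)).
\end{equation}
In particular, $m\neq 0$.

Write $z|S$ for the function equal to $z$ on $S$ and to $0$ elsewhere. Let
$S_\alpha$, $\alpha<\mu$, be pairwise disjoint, possibly empty, subsets of $I$
with union $S$, and let $z\in\Z^I$. Put $x(i)=z(i)e_\alpha$ for $i\in S_\alpha$
and $x(i)=0$ for $i\notin S$. Then $\pi_\alpha\circ x=z|S_\alpha$ and
$\sigma\circ x=z|S$. By \eqref{eq1}, the integers $m(z|S_\alpha)$ are the
coordinates of $\varphi(x)$. Hence only finitely many of them are nonzero, and
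\begin{equation}\label{eq2}
m(z|S)=\sum_{\alpha<\mu}m(z|S_\alpha).
\end{equation}

Call $S\subseteq I$ \textit{null} if $m(z|S)=0$ for all $z$. Subsets of null sets
are null and so, by \eqref{eq2}, are unions of at most $\mu$ null sets.
Complements of members of $\cf$ are null by (b), while $I$ is not null. There is
no infinite sequence of pairwise disjoint non-null sets. Otherwise we could glue
their witnesses into a single $z$ and get infinitely many nonzero summands in
\eqref{eq2}. Thus some non-null set $T$ cannot be split into two non-null sets.
Then $\{S\subseteq I\mid T\setminus S\text{ is null}\}$ is a $\mu^+$-complete
ultrafilter containing $\cf$.
\end{proof}

\section{Accessibility}
\begin{theo}\label{inj}
Let $\ck$ be a $\lambda$-accessible category and $\delta$ an infinite cardinal,
and assume that a $\delta$-strongly compact cardinal exists. Then there is a
regular cardinal $\kappa$ such that an object $B$ is $\kappa$-pure injective
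whenever $|\ck(P,B)|<\delta$ for all $\lambda$-presentable $P$.
\end{theo}
\begin{proof}
The category $\ck^\to$ and the domain and codomain functors $\ck^\to\to\ck$ are
accessible. By \cite[Theorem 2.19]{AR}, there are arbitrarily large regular
$\kappa$ such that $\ck^\to$ is $\kappa$-accessible and both functors preserve
$\kappa$-directed colimits and $\kappa$-presentable objects. By \ref{card}(1), we
can take such a $\kappa\geq\lambda$ which is $\delta$-strongly compact.

Let $m:X\to Y$ be $\kappa$-pure and $u:X\to B$. Express $m$ as a
$\kappa$-directed colimit of morphisms $m_i:X_i\to Y_i$ between
$\kappa$-presentable objects, with connecting morphisms $(x_{ij},y_{ij})$ and
colimit cocone $(c_i,d_i):m_i\to m$. Purity gives $e_i:Y_i\to X$ with
$e_im_i=c_i$. Apply \ref{limit} to the morphisms $ue_i:Y_i\to B$ to get
$t:Y\to B$. If $a:P\to X_i$ with $P$ $\lambda$-presentable then, for some
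$j\geq i$,
$$
tmc_ia=td_im_ia=ue_jy_{ij}m_ia=ue_jm_jx_{ij}a=uc_ia.
$$
Every morphism $P\to X$ has the form $c_ia$, and therefore $tm=u$.
\end{proof}

\begin{theo}\label{acc}
Let $\cy$ be a set of morphisms in a $\lambda$-accessible category $\ck$. Let
$\delta$ be an infinite cardinal greater than $|\ck(P,B)|$ and $|\ck(P,C)|$ for
all $g:B\to C$ in $\cy$ and all $\lambda$-presentable $P$. If a $\delta$-strongly
compact cardinal exists, then $\cy\Proj$ is accessible and accessibly embedded.
\end{theo}
\begin{proof}
Take $\kappa$ as in the proof of \ref{inj} and fix $g:B\to C$ in $\cy$.

Let $(c_i:X_i\to X)$ be the colimit of a $\kappa$-directed diagram $(x_{ij})$ of
objects projective to $g$, and let $v:X\to C$. Choose $t_i:X_i\to B$ with
$gt_i=vc_i$, and let $t:X\to B$ be given by \ref{limit}. For $a:P\to X_i$ with
$P$ $\lambda$-presentable, there is $j\geq i$ with
$$
gtc_ia=gt_jx_{ij}a=vc_ia.
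$$
Hence $gt=v$. Thus $\cy\Proj$ is closed under $\kappa$-directed colimits.

Next, let $m:X\to Y$ be $\kappa$-pure with $Y$ projective to $g$, and let
$v:X\to C$. By \ref{inj}, $v=v'm$ for some $v':Y\to C$. Since $v'$ factorizes
through $g$, so does $v$. Thus $\cy\Proj$ is closed under $\kappa$-pure
subobjects, and \cite[Corollary 2.36]{AR} applies.
\end{proof}

For the converse we use the realization theorem of Dugas and G\"obel \cite{DG}
(see also \cite{CG}), which is a theorem of ZFC: every cotorsion-free unital ring
is isomorphic to the endomorphism ring of an abelian group. A ring is
\textit{cotorsion-free} if its additive group contains no copy of $\mathbb Q$, of
$\Z/p\Z$ or of the $p$-adic integers, for any prime $p$. These groups have no
nonzero homomorphisms to $\Z$, so it suffices that the additive group embeds into
a power of $\Z$.

\begin{lemma}\label{real}
For each infinite cardinal $\mu$ there are abelian groups $G$ and $A$ such that
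$\Hom(G,A)$ is free of rank $\mu$ and each of its endomorphisms has the form
$n\mapsto nr$ with $r\in\End(G)$.
\end{lemma}
\begin{proof}
Let $N$ be free of rank $\mu$ and let $E$ be its ring of endomorphisms, acting on
the right. The additive group of the triangular matrix ring
$$
T=\begin{pmatrix}\Z&N\\0&E\end{pmatrix}
$$
is $\Z\oplus N\oplus N^\mu$, which embeds into a power of $\Z$. So we may
identify $T$ with $\End(H)$ for an abelian group $H$. Let
$\varepsilon_1,\varepsilon_2$ be the two diagonal matrix units, and put
$A=\varepsilon_1H$ and $G=\varepsilon_2H$. Then
$\Hom(G,A)=\varepsilon_1T\varepsilon_2=N$ and
$\End(G)=\varepsilon_2T\varepsilon_2=E$, and composition is the right action of
$E$ on $N$.
\end{proof}

For an abelian group $A$, let $\ct_A$ consist of the abelian groups $X$ with
$\Hom(X,A)=0$. This is the projectivity class of the single morphism $0\to A$. It
is closed in $\Ab$ under colimits and quotients. The use of reduced powers in the
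next proof comes from the case $A=\Z$ (see \cite{D,BM}).

\begin{theo}\label{tors}
For each infinite cardinal $\mu$ there is an abelian group $A$ such that the
accessibility of $\ct_A$ implies the existence of a $\mu^+$-strongly compact
cardinal.
\end{theo}
\begin{proof}
Take $G$ and $A$ from \ref{real} and put $N=\Hom(G,A)$. If $\ct_A$ is accessible,
then all its objects are colimits of groups from a fixed subset of $\ct_A$, and
these colimits are computed in $\Ab$. Let $\kappa$ be an infinite cardinal
greater than the sizes of the groups in this subset. Taking images, we see that
\begin{itemize}
\item[$(*)$] each nonzero group in $\ct_A$ has a nonzero subgroup of size
$<\kappa$ which belongs to $\ct_A$.
\end{itemize}
We show that $\kappa$ is $\mu^+$-strongly compact. Let $\cf$ be a
$\kappa$-complete filter on a set $I$.

First, no nonzero subgroup $Y$ of the reduced power $A^I/\cf$ with $|Y|<\kappa$
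belongs to $\ct_A$. To see this, choose a representative $\tilde y\in A^I$ for
each $y\in Y$. By $\kappa$-completeness, the set $S$ of those $i$ for which
$y\mapsto\tilde y(i)$ is a homomorphism $Y\to A$ lies in $\cf$. If $y\neq0$, then
$\tilde y$ does not vanish identically on $S$, so one of these homomorphisms is
nonzero.

Each $x\in N^I$ is a family of homomorphisms $G\to A$, and so it induces
$\hat x:G\to A^I/\cf$. Let $X$ be the sum of the images of all $\hat x$. Constant
families show that $X\neq0$. By $(*)$ and the previous paragraph, there is a
nonzero $\psi:X\to A$. Define
$$
\varphi:N^I\to N,\qquad \varphi(x)=\psi\hat x.
$$
This is a homomorphism, and it is nonzero because the images of the $\hat x$
generate $X$. If $x$ vanishes on a member of $\cf$, then $\hat x=0$. Finally, let
$h\in\End(N)$ be given by $h(n)=nr$. Then $\widehat{h\circ x}=\hat xr$, and hence
$\varphi(h\circ x)=\varphi(x)r=h(\varphi(x))$. By \ref{ultra}, $\cf$ extends to a
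$\mu^+$-complete ultrafilter.
\end{proof}

\begin{theo}\label{main}
The following statements are equivalent.
\begin{enumerate}
\item There is a proper class of almost strongly compact cardinals.
\item In any accessible category, all small projectivity classes are accessible
and accessibly embedded.
\item In any accessible category, each object is $\kappa$-pure injective for some
regular $\kappa$.
\item In any locally presentable category $\ck$, the left class of each fibrantly
generated saturated pair is accessible and accessibly embedded in $\ck^\to$.
\item Each abelian group is $\kappa$-pure injective for some regular $\kappa$.
\item All small projectivity classes in $\Ab$ are accessible.
\item The category $\ct_A$ is accessible for each abelian group $A$.
\end{enumerate}
\end{theo}
\begin{proof}
A $\lambda$-accessible category has only a set of $\lambda$-presentable objects
up to isomorphism, so a cardinal $\delta$ as required in \ref{inj} or \ref{acc}
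always exists. Hence (1) implies (2) and (3). The implications
(2)$\Rightarrow$(6)$\Rightarrow$(7) and (3)$\Rightarrow$(5) are trivial, and
(7)$\Rightarrow$(1) follows from \ref{tors} and \ref{card}(1).

The implications (2)$\Rightarrow$(4)$\Rightarrow$(5) are taken from
\cite[Remark 3.6]{CR}. For $g:B\to C$, the relation $f\square g$ says that $f$ is
projective in $\ck^\to$ to $(\id_B,g):\id_B\to g$, which gives the first one. For
the second, the class ${}^\square\{A\to0\}$ contains the split monomorphisms. If
it is closed under $\kappa$-directed colimits, then it contains all $\kappa$-pure
morphisms by \cite[Proposition 2.30]{AR}.

Finally, if $A$ is $\kappa$-pure injective, then $\ct_A$ is closed under
$\kappa$-pure subobjects as well as under colimits. This proves
(5)$\Rightarrow$(7).
\end{proof}

\begin{rem}
Almost strongly compact cardinals appear in \cite[Theorem 3.8]{CR}, where the
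conclusion of (4) is obtained for pairs which are also cofibrantly generated and
whose fibrant generators are $\kappa$-pure injective. By \ref{main}, both
additional assumptions can be dropped.
\end{rem}

\section{Factorization}
Let $\cy$ be a class of morphisms in a locally presentable category $\ck$, and
put $\cl={}^\square\cy$ and $\crr=\cl^\square$. By \cite[Theorem 1.46]{AR}, we
may assume that $\ck$ is a full subcategory, closed under limits and
isomorphisms, of the category of presheaves on a small category $\ca$. The size
$|F|$ of a presheaf is the total number of its elements, and $|\ca|$ is the
number of morphisms of $\ca$. As a set, a morphism is understood to include its
domain and codomain.

Fix $f:A\to X$ in $\ck$. Dualizing Quillen's small object argument
(cf.\ \cite{BHKKRS}), we define an inverse chain
$p_{\alpha\beta}:Z_\beta\to Z_\alpha$, indexed by ordinals $\alpha\leq\beta$, and
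morphisms $f_\alpha:A\to Z_\alpha$ with $p_{\alpha\beta}f_\beta=f_\alpha$. We
call this the \textit{tower} of $f$. Put $Z_0=X$ and $f_0=f$. Given $f_\alpha$,
let $S_\alpha$ be the set of all triples $s=(g_s,u_s,v_s)$ where $g_s:B_s\to C_s$
belongs to $\cy\cap V_\alpha$, and $u_s:A\to B_s$ and $v_s:Z_\alpha\to C_s$
satisfy $g_su_s=v_sf_\alpha$. Form the pullback
$$
\xymatrix@C=4pc@R=3pc{
Z_{\alpha+1}\ar[r]^-{(q_s)}\ar[d]_{p_{\alpha,\alpha+1}} &
\prod_{s\in S_\alpha}B_s\ar[d]^{\prod g_s}\\
Z_\alpha\ar[r]_-{(v_s)} & \prod_{s\in S_\alpha}C_s
}
$$
and let $f_{\alpha+1}$ be induced by $f_\alpha$ and $(u_s)$. Thus
\begin{equation}\label{eq3}
g_sq_s=v_sp_{\alpha,\alpha+1}\quad\text{and}\quad q_sf_{\alpha+1}=u_s.
\end{equation}
At a limit ordinal $\alpha$, let $Z_\alpha=\lim_{\beta<\alpha}Z_\beta$, with the
induced morphism $f_\alpha$. All limits are given by the usual pointwise
formulas. In particular, the elements of $Z_\alpha$ for a limit $\alpha$ are the
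compatible sequences $(z_\beta)_{\beta<\alpha}$.

\begin{rem}\label{tower}
(1) The tower lies in $\ck$. Each $p_{0\alpha}$ belongs to $\crr$, because $\crr$
contains $\cy$ and is closed under products, pullbacks and transfinite
cocompositions. So $(\cl,\crr)$ is a weak factorization system provided that for
each $f$ there is $\kappa$ with $f_\kappa\in\cl$. In that case each $f\in\crr$ is
a retract of the corresponding $p_{0\kappa}$, since $f_\kappa\square f$.

(2) If $\kappa$ is inaccessible and $\ca,f\in V_\kappa$ then, by induction, the
tower up to any stage $\alpha<\kappa$ belongs to $V_\kappa$.
\end{rem}

The small object argument does not simply dualize, because a morphism
$Z_\kappa\to C$ need not factorize through an earlier stage. Large cardinals make
it do so on each small part of $Z_\kappa$.

\begin{lemma}\label{local}
Let $C$ be a presheaf and $\delta$ an infinite cardinal with $|\Hom(P,C)|<\delta$
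for all finitely presentable presheaves $P$. Let $\lambda>|\ca|+\aleph_0$ be
regular and $\delta$-strongly compact, and let $\kappa>\lambda$ be measurable
with $\ca,f\in V_\kappa$. Then, for each $v:Z_\kappa\to C$ and each subpresheaf
$i:F\to Z_\kappa$ with $|F|<\lambda$, there are $\alpha<\kappa$ and
$w:Z_\alpha\to C$ such that $wp_{\alpha\kappa}i=vi$.
\end{lemma}
\begin{proof}
Suppose not, and consider any $\alpha<\kappa$. The presheaf $Z_\alpha$ is the
$\lambda$-directed union of its subpresheaves $D$ of size $<\lambda$ which
contain the image of $p_{\alpha\kappa}i$. If $vi$ factorized through each of the
corestrictions $F\to D$ of $p_{\alpha\kappa}i$, then \ref{presh} would give
$w:Z_\alpha\to C$ with $wp_{\alpha\kappa}i=vi$. So we can write
$p_{\alpha\kappa}i$ as
$$
F\xrightarrow{\ d_\alpha\ }D_\alpha\xrightarrow{\ k_\alpha\ }Z_\alpha
$$
where $|D_\alpha|<\lambda$ and $vi$ does not factorize through $d_\alpha$.

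Let $\cu$ be a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. Up to
isomorphism under $F$, there are at most $2^\lambda<\kappa$ morphisms $F\to D$
with $|D|<\lambda$. We may therefore assume that $d_\alpha$ is a fixed morphism
$d:F\to D$ for $\cu$-almost all $\alpha$. For $\beta<\kappa$, there are fewer
than $\kappa$ morphisms $D\to Z_\beta$ by \ref{tower}(2). Hence
$p_{\beta\alpha}k_\alpha$ has the same value $l_\beta:D\to Z_\beta$ for
$\cu$-almost all $\alpha\geq\beta$. The morphisms $l_\beta$ are compatible and
$l_\beta d=p_{\beta\kappa}i$. They induce $l:D\to Z_\kappa$ with $ld=i$. Then
$vi=(vl)d$, contrary to the choice of $d$.
\end{proof}

\begin{theo}\label{wfs}
Assume that there is a proper class of almost strongly compact cardinals. Then
every fibrantly generated saturated pair in a locally presentable category is a
weak factorization system.
\end{theo}
\begin{proof}
Let $\cy$ be a set and $f:A\to X$. Choose an infinite $\delta$ greater than
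$|\Hom(P,B)|$ and $|\Hom(P,C)|$ for all $g:B\to C$ in $\cy$ and all finitely
presentable presheaves $P$. By \ref{card}, there are a regular $\delta$-strongly
compact $\lambda>|\ca|+|A|+\aleph_0$ and a measurable $\kappa>\lambda$ with
$\ca,f,\cy\in V_\kappa$. In view of \ref{tower}(1), it suffices to show that
$f_\kappa\in\cl$.

Consider a square $gu=vf_\kappa$ with $g:B\to C$ in $\cy$. Let $F$ be a
subpresheaf of $Z_\kappa$ of size $<\lambda$ containing the image of $f_\kappa$.
By \ref{local}, there are $\alpha<\kappa$ and $w:Z_\alpha\to C$ such that
$wp_{\alpha\kappa}$ and $v$ agree on $F$. After increasing $\alpha$, we may
assume that $g\in V_\alpha$. Since $wf_\alpha=vf_\kappa=gu$, the triple
$s=(g,u,w)$ belongs to $S_\alpha$. Let $t_F:F\to B$ be the restriction of
$q_sp_{\alpha+1,\kappa}$. By \eqref{eq3},
$$
gt_F(z)=v(z)\quad\text{and}\quad t_F(f_\kappa(a))=u(a)
$$
for all elements $z$ of $F$ and $a$ of $A$.

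These subpresheaves $F$ form a $\lambda$-directed family with union $Z_\kappa$.
By \ref{presh}, there is $t:Z_\kappa\to B$ which agrees at each element with some
$t_F$. Hence $gt=v$ and $tf_\kappa=u$.
\end{proof}

Some large cardinal assumption is necessary here.

\begin{theo}\label{meas}
Assume that the measurable cardinals do not form a proper class. Then there is a
morphism $g$ in a locally finitely presentable category such that the saturated
pair fibrantly generated by $g$ is not a weak factorization system.
\end{theo}
\begin{proof}
By \ref{card}(2), there is an infinite cardinal $\mu$ such that all
$\mu^+$-complete ultrafilters are principal. We use the following observation,
which goes back to Isbell \cite{I}. If $I\neq\emptyset$ and $\ell:\mu^I\to\mu$
commutes with all binary operations on $\mu$, applied pointwise on $\mu^I$, then
$\ell$ is the evaluation at a point of $I$. Indeed, $\ell$ also commutes with
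unary operations and constants. So it sends characteristic functions $\chi_S$ to
$\{0,1\}$ and preserves the Boolean operations on them, and thus
$\cu=\{S\mid\ell(\chi_S)=1\}$ is an ultrafilter. If $\ell(x)=k$, then applying
$\chi_{\{k\}}$ shows that $x^{-1}(k)\in\cu$. Hence each partition of $I$ into at
most $\mu$ pieces has a piece in $\cu$. So $\cu$ is $\mu^+$-complete, and $\ell$
is the evaluation at the point generating $\cu$.

Consider the category of relational structures and homomorphisms for the
signature with a ternary symbol $R_o$ for each $o:\mu\times\mu\to\mu$ and one
more ternary symbol $Q$. Let $C$ be the set $\{0,1\}$ with all relations full.
Let $B$ be the set $\{0,1\}\times\mu$, where a triple
$((i,k),(i',k'),(i'',k''))$ belongs to $R_o$ if $k''=o(k,k')$, and belongs to $Q$
if
$$
(k'=1\Rightarrow i=0)\quad\text{and}\quad(k''=1\Rightarrow i=1).
$$
Let $g:B\to C$ be the first projection.

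For an infinite cardinal $\theta$, let $T_\theta$ consist of the pairs
$(\alpha,x)$ with $\alpha<\theta$ and $x:\alpha+1\to\mu$. For $\beta\leq\alpha$,
put $e_{\alpha\beta}=(\alpha,\chi_{\{\beta\}})$. The relation $R_o$ on $T_\theta$
consists of the triples $((\alpha,x),(\alpha,y),(\alpha,o(x,y)))$, and $Q$
consists of the triples $(e_{\beta\beta},e_{\alpha\beta},e_{\alpha\alpha})$ with
$\beta<\alpha$. For a function $w$ on $T_\theta$, write
$D(w)=\{\beta<\theta\mid w(e_{\beta\beta})=1\}$.

Take functions $v:T_\theta\to\{0,1\}$ and $\ell:T_\theta\to\mu$. By the
observation above, $(v,\ell):T_\theta\to B$ preserves all $R_o$ if and only if
there are $c(\alpha)\leq\alpha$ with $\ell(\alpha,x)=x(c(\alpha))$. It then
preserves $Q$ if and only if, for all $\alpha<\theta$,
$$
c(\alpha)<\alpha\Rightarrow c(\alpha)\notin D(v)\quad\text{and}\quad
c(\alpha)=\alpha\Rightarrow\alpha\subseteq D(v).
$$
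Such a function $c$ exists for every $v$, so $T_\theta$ is projective to $g$.
Moreover, every homomorphism $(v,\ell):T_\theta\to B$ satisfies
\begin{equation}\label{eq4}
D(\ell)=\{\alpha<\theta\mid\alpha\subseteq D(v)\}.
\end{equation}

Suppose that the morphism from the initial to the terminal object has an
$(\cl,\crr)$-factorization $0\to Z\to1$. Then $Z$ is projective to $g$, and each
object projective to $g$ has a morphism to $Z$. Take $\theta>|Z|$ and
$h:T_\theta\to Z$. We construct subsets $U_\gamma\subseteq Z$ for $\gamma<\theta$
such that
$$
h(e_{\beta\beta})\in U_\gamma\iff\beta<\gamma.
$$
Put $U_0=\emptyset$ and take unions at limit steps. The characteristic function
of $U_\gamma$ is a homomorphism $v:Z\to C$, so it lifts to a homomorphism
$(v,\ell):Z\to B$. As $D(vh)=\gamma$, equation \eqref{eq4} gives
$D(\ell h)=\gamma+1$, and we put $U_{\gamma+1}=\ell^{-1}(1)$. The sets $U_\gamma$
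show that the elements $h(e_{\beta\beta})$, $\beta<\theta$, are pairwise
distinct. This contradicts $\theta>|Z|$.
\end{proof}

\section{Factorization by elementary embeddings}

There is another way to see that the tower reaches $\cl$. It needs no strong
compactness and allows $\cy$ to be a proper class. The idea of following an
elementary embedding by a projection of the image of an inverse chain is taken
from Wilson's work on weak Vop\v enka's principle \cite{W}. We keep the notation
of the previous section.

\begin{lemma}\label{emb}
Let $j:V\to M$ be an elementary embedding into a transitive class, with critical
point $\kappa$, and let $\ca,f\in V_\kappa$. Then a square $gu=vf_\kappa$ has a
diagonal whenever $g\in j(\cy\cap V_\kappa)$ and $u,v\in M$.
\end{lemma}
\begin{proof}
Up to stage $\kappa$, the tower is defined by recursion from the sets $\ca$, $f$
and $\cy\cap V_\kappa$. Its image under $j$ is therefore the tower up to stage
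$j(\kappa)$ which $M$ constructs from $\ca$, $f$ and $j(\cy\cap V_\kappa)$. We
mark the data of this second tower by primes. Presheaves on $\ca$ and their
morphisms in the sense of $M$ are presheaves and morphisms in $V$.

Since $j$ is the identity on $V_\kappa$, the two towers agree below $\kappa$ by
\ref{tower}(2). An element $z$ of $Z_\kappa$ is a $\kappa$-sequence of members of
$V_\kappa$, so $z=j(z)\restriction\kappa$ belongs to $M$. It follows that
$Z'_\kappa=Z_\kappa$ and $f'_\kappa=f_\kappa$. Since $j$ fixes the objects and
morphisms of $\ca$, the assignment $z\mapsto j(z)$ is a morphism of presheaves
$$
e:Z_\kappa\to j(Z_\kappa)=Z'_{j(\kappa)}
$$
in $V$. It satisfies
$$
p'_{\kappa,j(\kappa)}e=\id\quad\text{and}\quad ef_\kappa=f'_{j(\kappa)},
$$
the latter because $j$ fixes the elements of $A$.

The rank of $g$ is less than $j(\kappa)$, so there is $\alpha$ with
$\kappa\leq\alpha<j(\kappa)$ and $g\in V_\alpha$. The triple
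$s=(g,u,vp'_{\kappa\alpha})$ lies in $M$, and
$vp'_{\kappa\alpha}f'_\alpha=vf_\kappa=gu$. Hence $s\in S'_\alpha$. Put
$t=q'_sp'_{\alpha+1,j(\kappa)}e$. By \eqref{eq3} applied in $M$,
$$
gt=vp'_{\kappa,j(\kappa)}e=v\quad\text{and}\quad
tf_\kappa=q'_sf'_{\alpha+1}=u.
$$
Thus $t$ is a diagonal.
\end{proof}

A cardinal $\kappa$ is $(\kappa+2)$-\textit{strong} if it is the critical point
of an elementary embedding $j:V\to M$ with $M$ transitive and
$V_{\kappa+2}\subseteq M$.

\begin{theo}\label{strong}
The conclusion of \ref{wfs} also holds if there are arbitrarily large cardinals
$\kappa$ which are $(\kappa+2)$-strong.
\end{theo}
\begin{proof}
Given a set $\cy$ and a morphism $f$, choose such $\kappa$ and $j$ with
$\ca,f,\cy\in V_\kappa$. Then $j(\cy\cap V_\kappa)=\cy$. Consider a square
$gu=vf_\kappa$ with $g\in\cy$. We have $u\in V_\kappa\subseteq M$. The elements
of $Z_\kappa$ are nonempty subsets of $V_\kappa$, so $v$ is coded by the set
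$$
\{\{(a,v_a(z))\}\times z\mid a\text{ an object of }\ca,\ z\in Z_\kappa(a)\}
\subseteq V_{\kappa+1}.
$$
Hence $v\in M$. By \ref{emb}, $f_\kappa\in\cl$, and \ref{tower}(1) applies.
\end{proof}

\textit{Weak Vop\v enka's principle} states that $\Ord^{\mathrm{op}}$ has no full
embedding into the category of graphs. Wilson \cite{W} proved that it is
equivalent to the statement ``$\Ord$ is Woodin'': for every class $\cy$ there is
a $\cy$-strong cardinal. Here $\kappa$ is $\cy$-\textit{strong} if, for each
$\theta>\kappa$, it is the critical point of an elementary embedding $j:V\to M$
into a transitive class such that
$$
j(\kappa)>\theta,\quad V_\theta\subseteq M\quad\text{and}\quad
j(\cy\cap V_\kappa)\cap V_\theta=\cy\cap V_\theta.
$$
One gets a $\cy$-strong cardinal above a given ordinal $\eta$ by applying the
statement to the class $(\cy\times\{0\})\cup\{(\eta,1)\}$.

Recall that a full subcategory is \textit{weakly coreflective} if each object $X$
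admits a morphism $Z\to X$ from the subcategory through which all morphisms from
the subcategory to $X$ factorize.

\begin{theo}\label{wvp}
The following statements are equivalent.
\begin{enumerate}
\item Weak Vop\v enka's principle holds.
\item Every saturated pair in a locally presentable category is a weak
factorization system.
\item Every projectivity class in a locally presentable category is weakly
coreflective.
\end{enumerate}
\end{theo}
\begin{proof}
(1)$\Rightarrow$(2): Given a class $\cy$ and a morphism $f$, take a $\cy$-strong
$\kappa$ with $\ca,f\in V_\kappa$. For a square $gu=vf_\kappa$ with $g\in\cy$,
choose $\theta>\kappa$ with $g,u,v\in V_\theta$. The corresponding embedding
satisfies the assumptions of \ref{emb}, so the square has a diagonal. Thus
$f_\kappa\in\cl$, and \ref{tower}(1) applies.

(2)$\Rightarrow$(3): If $0\to Z\to X$ is a
$({}^\square\cy,({}^\square\cy)^\square)$-factorization, then $Z\to X$ is a weak
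coreflection of $X$ in $\cy\Proj$.

(3)$\Rightarrow$(1): If (1) fails, there are graphs $G_\alpha$, $\alpha\in\Ord$,
such that a homomorphism $G_\beta\to G_\alpha$ exists if and only if
$\alpha\leq\beta$. They are necessarily nonempty. We work with structures having
three binary relations $E$, $<$ and $\sim$. Let $A_\beta$ be the disjoint union
of $G_\beta$ and the ordinal $\omega+\beta$, where $E$ is the edge relation of
$G_\beta$, $<$ is the strict order of $\omega+\beta$, and $\sim$ is the full
relation on $A_\beta$. Let $G^*_\alpha$ be the graph $G_\alpha$ with both $<$ and
$\sim$ full. A homomorphism $A_\beta\to G^*_\alpha$ exists if and only if
$\alpha\leq\beta$, and a homomorphism $A_\gamma\to A_\beta$ can exist only if
$\gamma\leq\beta$. Put
$$
H_\alpha=G^*_\alpha\amalg\coprod_{\beta<\alpha}A_\beta
\quad\text{and}\quad\cy=\{H_\alpha\to1\mid\alpha\in\Ord\}.
$$
The class $\cy\Proj$ consists of the structures which have a homomorphism to
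every $H_\alpha$. It contains all $A_\beta$.

Suppose that $Z\to1$ is a weak coreflection in $\cy\Proj$. Each $A_\beta$ maps to
$Z$, and it lands in a single connected component of the relation $\sim$. As $Z$
is a set, some component $D$ receives homomorphisms from $A_\beta$ for
arbitrarily large $\beta$. Fix two such indices $\beta<\gamma$. A homomorphism
$Z\to H_{\beta+1}$ sends $D$ into one summand. This summand is not
$G^*_{\beta+1}$, because $A_\beta$ maps to $D$. It is not $A_\xi$ with
$\xi\leq\beta$ either, because $A_\gamma$ maps to $D$. This is a contradiction.
\end{proof}

For a class $\cx$ of $R$-modules, let ${}^\perp\cx$ consist of the modules $F$
with $\Ext^1(F,X)=0$ for all $X\in\cx$, and define $\cx^\perp$ dually. A
\textit{cotorsion theory} is a pair $(\cf,\cc)$ with $\cf={}^\perp\cc$ and
$\cc=\cf^\perp$. It is \textit{complete} if each module is a quotient $Z/K$ with
$Z\in\cf$ and $K\in\cc$. By Salce \cite{S}, the dual condition then holds too.

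\begin{coro}\label{cot}
Let $(\cf,\cc)$ be a cotorsion theory over an arbitrary ring $R$.
\begin{enumerate}
\item Under weak Vop\v enka's principle, $(\cf,\cc)$ is complete.
\item If $\cf={}^\perp\cx$ for a set $\cx$, then $(\cf,\cc)$ is complete under
the assumption of either \ref{wfs} or \ref{strong}.
\end{enumerate}
\end{coro}
\begin{proof}
In case (1), put $\cx=\cc$. Let $\cy$ consist of the quotient maps
$E(X)\to E(X)/X$, where $X\in\cx$ and $E(X)$ is an injective hull of $X$. The
long exact sequence of $\Ext$ shows that $\cy\Proj=\cf$. In both cases the
saturated pair $(\cl,\crr)$ given by $\cy$ is a weak factorization system.

Given a module $M$, factorize $0\to M$ to get $p:Z\to M$ in $\crr$ with
$Z\in\cf$. Since $R\in\cf$, $p$ is surjective. Let $K$ be its kernel. Then
$K\to0$ is a pullback of $p$, so it belongs to $\crr$. Consider an exact sequence
$$
0\to K\xrightarrow{\ i\ }N\xrightarrow{\ q\ }F\to0
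$$
with $F\in\cf$. We claim that $i\in\cl$. Let $gu=vi$ with $g\in\cy$. The domain
of $g$ is injective, so $u=u'i$ for some $u'$. Then $v-gu'$ factorizes through
$q$ and, as $F$ is projective to $g$, it equals $gwq$ for some $w$. Now $u'+wq$
is a diagonal, which proves the claim. Hence $i\square(K\to0)$, and so $i$
splits. Thus $K\in\cf^\perp=\cc$.
\end{proof}

\begin{rem}
(1) The General Salce Problem in \cite{C1} asks for a ZFC example of an
incomplete cotorsion theory over some ring. If $\delta$ is a Woodin cardinal,
then $(V_\delta,V_{\delta+1})$ satisfies ``$\Ord$ is Woodin''. So, by
\ref{cot}(1), there is no such example unless Woodin cardinals are inconsistent.

(2) Completeness in \ref{cot}(2) was known under the additional assumption that
$\cf$ is closed under directed colimits, using supercompact cardinals \cite{C1}
or strongly compact ones \cite{CS}.
\end{rem}

Theorems \ref{main} and \ref{wvp} are equivalences. For the question asked in
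\cite[Problem 2.1]{CR}, we have only the lower bound \ref{meas} and the upper
bounds \ref{wfs} and \ref{strong}.

\begin{pb}
Does a proper class of measurable cardinals suffice for the conclusion of
\ref{wfs}?
\end{pb}

\end{document}
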